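\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Counterexamples to the Asymptotic Sufficiency Conjecture for Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An orthogonal design (OD) of order $n$ and type $(s_1,\ldots,s_u)$ is an
$n\times n$ matrix $A$ with entries $0,\pm x_1,\ldots,\pm x_u$ such that
$A^TA=(s_1x_1^2+\cdots+s_ux_u^2)I_n$. The classical necessary conditions
for its existence say that this equation can be solved by rational linear
forms. The asymptotic sufficiency conjecture asserts that, for a fixed
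type, a rational solution in order $2^a$ implies an OD in every
sufficiently large order divisible by $2^a$. It holds for $a\le 1$.

In this paper, we disprove the conjecture for every $a\ge3$. For example,
type $(1,1,1,1,1,2,2)$ has an integer solution in order $8$, but no OD in
any order $n\equiv 8\pmod{16}$. We also prove a new arithmetic condition
on ODs with the maximal number of variables. It shows that a positive
proportion of all types with ten variables are counterexamples. Finally,
we solve the asymptotic existence problem for all types $(1,\ldots,1,s)$.
\end{abstract}

\section{Introduction}

Orthogonal designs were introduced by Geramita, Geramita and Seberry Wallis
\cite{GGW76}. They include Hadamard matrices, weighing matrices and
Baumert--Hall arrays, and are one of the main tools for constructing them.
The basic problem is, given a type $(s_1,\ldots,s_u)$, to find the orders
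in which an OD of that type exists.

By the theorem of Hurwitz and Radon, the number of variables is at most
the Radon number $\rho(n)$ of the order $n$. Wolfe \cite{Wol77} and Shapiro
\cite{Sha77} obtained much finer conditions. They allowed the entries to
be arbitrary rational linear forms, and determined when such a
\emph{rational family} exists; see \cite[Chapter 3]{GS79}. The answer
depends only on the quadratic form $\sum s_ix_i^2$ and on the power of $2$
in $n$.

These conditions are not sufficient when the design has few zeros. Robinson
\cite{Rob76} excluded type $(1,1,1,1,1,n-5)$ in every order $n>40$, and
other types have been excluded in individual small orders such as $16$
\cite{GS79}. Such results leave open what happens when the type is fixed
and the order grows. This question goes back to Eades \cite{Ead77}, and the
expected answer is the following.\footnote{The name of the conjecture and
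its attribution to \cite{Ead77} are given from memory, and have not been
checked against the text of that thesis. All our results refer to the
statement displayed here.}

\begin{quote}
\textbf{Asymptotic sufficiency conjecture.} If there is a rational family
of type $(s_1,\ldots,s_u)$ and order $2^a$, then there is an OD of that
type and order $2^ab$ for every sufficiently large integer $b$.
\end{quote}

Many special cases are known. Geramita and Seberry Wallis \cite{GW75}
treated weighing matrices of square weight. Eades \cite{Ead77}, and Eades,
Seberry and Wormald \cite{ESW77}, proved asymptotic existence for many types
with at most four variables, and Ghaderpour \cite{Gha16} improved several
results on weighing matrices. In a different direction, Ghaderpour and
Kharaghani \cite{GK14} showed that every type is the type of an OD without
zeros once it is multiplied by a large power of $2$. To our knowledge, no
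fixed type has been excluded from infinitely many of the orders which the
rational theory allows.

In this paper, we find two obstructions which do not disappear in large
orders. The first is arithmetic. Eight variables of weight one can be
removed at the cost of dividing the order by $16$, and the lattices which
remain are unimodular at every odd prime. Arguments of Bruck--Ryser type
then apply to them. The second is combinatorial. The supports of variables
of weight two define involutions, and counting their fixed points produces
a direct summand which is too small to exist. We obtain the following
results.
\begin{itemize}
\item[1)] The conjecture is false for every $a\ge3$, already for types with
weights at most $3$ (Theorem \ref{thm:main}).
\item[2)] In an OD of order $n$ with $\rho(n)$ variables, an odd prime which
divides exactly one weight divides it to an even power (Theorem
\ref{thm:prime}). For $a=5,9,13,\ldots$, the conjecture therefore fails for
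almost all types with $\rho(2^a)$ variables to which it applies
(Theorem \ref{thm:density}).
\item[3)] For every type $(1,\ldots,1,s)$, we determine the orders of ODs up
to finitely many exceptions (Theorem \ref{thm:exact}).
\end{itemize}
The conjecture is true for $a\le1$. We do not decide the case $a=2$.

Section 2 fixes the notation, and Section 3 collects definitions and known
results. Section 4 contains the constructions, and Section 5 the two
obstructions. They are combined in Section 6.

\section{Notations}

In a type, $1^k$ stands for $k$ entries equal to $1$. The exponent $a$ is
always written as
$$
a=4j+l,\qquad 0\le l\le3 .
$$
For odd $b$, the Radon number is $\rho(2^ab)=8j+2^l$. It is a strictly
increasing function of $a$.

The support of a vector or a matrix is the set of positions of its nonzero
entries. For a finite set $\Omega$, the standard basis of $\R^\Omega$ is
$e_x$, $x\in\Omega$. For $S\subseteq\Omega$, the span of the $e_x$ with
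$x\in S$ is denoted by $[S]$.

The form $c_1x_1^2+\cdots+c_mx_m^2$ is written $\langle c_1,\ldots,c_m\rangle$.
Its Hasse invariant at a place $p$ of $\Q$ is
$\varepsilon_p=\prod_{h<i}(c_h,c_i)_p$, where $(\cdot,\cdot)_p$ is the
Hilbert symbol.

The letter $R$ denotes a field or a principal ideal domain, of
characteristic zero, in which $2$ is a unit. An \emph{$R$-space} is a free
$R$-module of finite rank with a symmetric bilinear form whose determinant
is a unit. The adjoint of a linear map $B$ between $R$-spaces is $B^*$.

\section{Definitions and Some Known Results}

\begin{definition}
Let $s_1,\ldots,s_u$ be positive integers, called weights. A family of type
$(s_1,\ldots,s_u)$ and order $n$ consists of $n\times n$ matrices
$A_1,\ldots,A_u$ such that
$$
A_i^TA_i=s_iI_n,\qquad A_h^TA_i+A_i^TA_h=0\quad(h\ne i).
$$
It is a rational family, an integer family or an $R$-family if its entries
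lie in $\Q$, $\Z$ or $R$. It is an OD if its entries are $0,\pm1$ and the
$A_i$ have pairwise disjoint supports.
\end{definition}

We identify a family with the matrix $A=\sum x_iA_i$, which satisfies
$A^TA=AA^T=(\sum s_ix_i^2)I_n$. Setting a variable of an OD to zero deletes
its weight, and equating two variables adds their weights. The direct sum
of two ODs of the same type is an OD of that type.

\begin{definition}
A type is admissible at level $a$ if it has a rational family of order
$2^a$. It is realizable at level $a$ if it has an OD of order $2^ab$ for
some odd $b$.
\end{definition}

By Lemma \ref{lem:large} below, the conjecture says exactly that a type
which is admissible at level $a$ is realizable at level $a$. We use three
known results on families.

\begin{theorem}[Hurwitz, Radon; see \cite{GP74}, \cite{GS79}]
\label{thm:HR}
A real family of order $n$ has at most $\rho(n)$ members. There is an OD
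of order $n$ and type $(1^{\rho(n)})$.
\end{theorem}

\begin{theorem}[Shapiro; see {\cite[Chapter 3]{GS79}}]
\label{thm:Shapiro}
If there is a rational family of order $2^ab$ with $b$ odd, then there is
one of the same type and order $2^a$.
\end{theorem}

\begin{theorem}[\cite{WW75}]
\label{thm:CW}
For every prime power $q$, there is a circulant $\{0,\pm1\}$-matrix $W$ of
order $q^2+q+1$ with $W^TW=q^2I$.
\end{theorem}

We also use the following facts from \cite[Chapters III and IV]{Ser73}.
\begin{itemize}
\item[(Q1)] Positive definite rational forms are classified by their rank,
their determinant modulo squares, and their invariants $\varepsilon_p$.
We have $\varepsilon_\infty=1$ and $\prod_p\varepsilon_p=1$. If $p$ is odd
and the form is unimodular over $\Z_p$, then $\varepsilon_p=1$.
\item[(Q2)] Let $\delta$ be a positive integer. Let signs $\varepsilon_p$ be
given for all primes $p$, almost all equal to $1$ and with product $1$.
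Suppose $\varepsilon_p=1$ whenever $-\delta$ is a square in $\Q_p$. Then
some form $\langle c,c\delta\rangle$, with $c$ a positive integer, has these
Hasse invariants.
\item[(Q3)] For positive integers $s,d$, the equation $s=x^2+dy^2$ has a
rational solution if $(s,-d)_p=1$ for all $p$.
\item[(Q4)] An integer represented rationally by $\langle1,1\rangle$,
$\langle1,2\rangle$ or $\langle1,1,1\rangle$ is represented integrally by
that form. Every positive integer is a sum of four squares, and it is a sum
of three unless it has the form $4^e(8f+7)$.
\end{itemize}

It is convenient to allow families between arbitrary $R$-spaces, and to
view them as Clifford modules, as in the work of Wolfe and Shapiro.

\begin{definition}
A composition over $R$ of type $(s_1,\ldots,s_u)$ and rank $m$ consists of
$R$-spaces $M_+,M_-$ of rank $m$ and linear maps $B_i:M_+\to M_-$ such that
$B_i^*B_i=s_i$ and $B_h^*B_i+B_i^*B_h=0$ for $h\ne i$.

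A system of type $(s_1,\ldots,s_u)$ on an $R$-space $L$ consists of
self-adjoint, pairwise anticommuting maps $E_0,E_1,\ldots,E_u$ of $L$ such
that $E_0^2=1$ and $E_i^2=s_i$ for $i\ge1$.
\end{definition}

The adjoints $B_i^*$ of a composition form a composition from $M_-$ to
$M_+$, because the ranks are equal. An $R$-family of order $n$ gives the
system
\begin{equation}
\label{equ:system}
E_0=\begin{pmatrix}I_n&0\\0&-I_n\end{pmatrix},\qquad
E_i=\begin{pmatrix}0&A_i^T\\A_i&0\end{pmatrix}
\end{equation}
on $R^{2n}$. Conversely, take a system with $u\ge1$. The eigenspaces
$M_\pm$ of $E_0$ are orthogonal direct summands of $L$, so they are
$R$-spaces. Each $E_i$ with $i\ge1$ maps either of them injectively into the
other. Hence they have equal rank, and the restrictions of the $E_i$ form a
composition. In particular, by Theorem \ref{thm:HR}, a system with $u\ge1$
on a Euclidean space of dimension $N>0$ satisfies
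\begin{equation}
\label{equ:radon}
2\mid N\qquad\text{and}\qquad u\le\rho(N/2).
\end{equation}

\section{Explicit Constructions}

In this section, we construct the ODs and rational families needed later.
The operations in the first three lemmas are standard \cite{GS79}, and
their short proofs are included for completeness.

\begin{lemma}
\label{lem:large}
A type is realizable at level $a$ if and only if it has an OD in every
sufficiently large order divisible by $2^a$.
\end{lemma}
\begin{proof}
Suppose there is an OD of order $2^ab$ with $b$ odd. Choose $c\ge a$ with
$\rho(2^c)\ge\sum s_i$. Deleting and equating variables in Theorem
\ref{thm:HR} gives an OD of the same type and order $2^c$. Since
$\gcd(2^ab,2^c)=2^a$, direct sums of these two give all large multiples of
$2^a$. The converse is clear.
\end{proof}

\begin{lemma}
\label{lem:square}
If $(s_1,\ldots,s_u)$ is realizable at level $a$, then so is
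$(z_1^2s_1,\ldots,z_u^2s_u)$ for all positive integers $z_1,\ldots,z_u$.
\end{lemma}
\begin{proof}
It suffices to multiply $s_1$ by $q^2$ for a prime $q$. Reversing the
columns of the matrix in Theorem \ref{thm:CW} gives a symmetric
$\{0,\pm1\}$-matrix $W$ of odd order with $W^2=q^2I$. Replace $A_1$ by
$A_1\otimes W$, and every other $A_i$ by $A_i\otimes I$.
\end{proof}

\begin{lemma}
\label{lem:border}
Let $\sigma$ be a type.
\begin{itemize}
\item[1)] An OD of type $\sigma$ and order $m$ gives an OD of type
$(1,\sigma)$ and order $2m$, and an OD of type $(1^8,\sigma)$ and order
$16m$.
\item[2)] A composition over $\Q$ of type $\sigma$ and rank $m$, with
$M_\pm$ positive definite, gives a rational family of type $(1^{8j},\sigma)$
and order $16^jm$ for every $j\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $B=\sum y_iB_i$ for the given OD or composition. Let $X$ be an OD of
order $d$ and type $(1^d)$ in variables $x_i$, where $d=1$ or $8$. On the
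orthogonal sum $N=(\Q^d\otimes M_-)\oplus(\Q^d\otimes M_+)$, put
$$
D=\begin{pmatrix}X\otimes1&1\otimes B\\-1\otimes B^*&X^T\otimes1\end{pmatrix}.
$$
Block multiplication gives $D^*D=\sum x_i^2+\sum s_iy_i^2$. If $B$ is an OD,
then so is $D$, which proves 1).

For 2), take $d=8$. A positive rational number $c$ is a sum of four squares,
so multiplication by a quaternion of norm $c$ gives
$\langle c,c,c,c\rangle\cong\langle1,1,1,1\rangle$. Diagonalizing $M_\pm$, we
see that $N$ has a rational orthonormal basis. In this basis, $D$ is a
rational family of type $(1^8,\sigma)$. Now repeat the construction.
\end{proof}

\begin{lemma}
\label{lem:two}
If $j\ge1$ and $l\le1$, there is an OD of order $2^a$ and type
$(1^{\rho(2^a)-1},2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:border}, it suffices to treat order $16$ and type
$(1^8,2)$. Let
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
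Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The seven matrices
\begin{gather*}
I\otimes J\otimes P,\quad I\otimes J\otimes Q,\quad
J\otimes P\otimes I,\quad J\otimes Q\otimes I,\\
P\otimes I\otimes J,\quad Q\otimes I\otimes J,\quad J\otimes J\otimes J
\end{gather*}
are skew-symmetric and anticommute. Together with $I_8$, they form a family
$X$ of signed permutation matrices. Any such family is an OD, because
$A_h^TA_i$ has zero diagonal for $h\ne i$.

Let $H=I\otimes I\otimes(P+Q)$, so that $H^T=H$ and $H^2=2I$. Conjugation by
$P+Q$ exchanges $P$ with $Q$ and negates $J$. Thus $Y=H^{-1}XH$ is also a
family of signed permutation matrices. Since $XH=HY$, the matrix
$$
\begin{pmatrix}X&yH\\-yH&Y^T\end{pmatrix}
$$
is the required OD.
\end{proof}

Part 2) of Lemma \ref{lem:border} allows arbitrary positive definite forms
on $M_\pm$. This freedom gives many admissible types.

\begin{theorem}
\label{thm:admissible}
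The following types are admissible at level $a=4j+l$.
\begin{itemize}
\item[1)] $(1^{8j+l},s)$ for every $s\ge1$, when $j\ge1$ and $l\le2$.
\item[2)] $(1^{8j+5},2,2)$, when $l=3$. This type even has an integer family
of order $2^a$.
\item[3)] Every type with $8j+2$ weights whose product is even and
squarefree, when $j\ge1$ and $l=1$.
\end{itemize}
\end{theorem}
\begin{proof}
For 1), we need a positive definite composition of type $(1^l,s)$ and rank
$2^l$. If $l=0$, take the identity map from $\langle1\rangle$ to
$\langle s\rangle$. If $l=1$, take $\Q(\sqrt{-s})$ with its norm form, and
multiply by $1$ and $\sqrt{-s}$. If $l=2$, take the quaternion algebra with
generators $\mathbf{i}^2=-1$, $\mathbf{j}^2=-s$ and its norm form, and
multiply on the left by $1,\mathbf{i},\mathbf{j}$.

For 2), take an OD of type $(1^{8j+7})$ and order $2^a$. Replace two of its
members $A,A'$ by $A+A'$ and $A-A'$.

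For 3), let $\delta$ be the product of the weights, and let $\varepsilon_p$
be the Hasse invariants of $\langle s_1,\ldots,s_{8j+2}\rangle$. If
$p\nmid\delta$, then $p$ is odd and $\varepsilon_p=1$. If $p\mid\delta$, then
$-\delta$ is not a square in $\Q_p$. By (Q2) and (Q1), there is a positive
integer $c$ with
\begin{equation}
\label{equ:isometry}
\langle s_1,\ldots,s_{8j+2}\rangle\cong\langle1,\ldots,1,c,c\delta\rangle .
\end{equation}
Let $M_+$ be $\Q(\sqrt{-\delta})$ with its norm form, and let $M_-$ be the
same field with $c$ times this form. Multiplication by $1$ and
$\sqrt{-\delta}$ is a composition of type $(c,c\delta)$ and rank $2$. Hence
there is a rational family of type $(1^{8j},c,c\delta)$ and order $2^a$.
Substituting the isometry \eqref{equ:isometry} into its variables gives the
required family.
\end{proof}

\section{Structures of Orthogonal Designs}

We first reverse Lemma \ref{lem:border}. Over a field, the next lemma is the
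usual periodicity of Clifford algebras. The point is that its proof needs no
denominator other than $2$, so the resulting forms are still unimodular.

\begin{lemma}
\label{lem:reduce}
Suppose there is an $R$-family of order $n$ and type
$(1^{8j},s_1,\ldots,s_u)$, where $u\ge1$. Then $m=n/16^j$ is an integer, and
there is a composition over $R$ of type $(s_1,\ldots,s_u)$ and rank $m$. Its
spaces $M_\pm$ are submodules of $R^{2n}$ with the standard form.
\end{lemma}
\begin{proof}
Consider a system on an $R$-space $L$ in which $E_1^2=\cdots=E_8^2=1$. Put
$$
T_1=E_1E_2E_3E_4,\quad T_2=E_1E_2E_5E_6,\quad T_3=E_1E_3E_5E_7,\quad
T_4=E_1E_2\cdots E_8 .
$$
Reversing a product of $r$ anticommuting maps multiplies it by
$(-1)^{r(r-1)/2}$. Hence the $T_h$ are self-adjoint involutions. They commute,
since their index sets have even sizes and even intersections. As $2$ is a
unit, $L$ is the orthogonal direct sum of their $16$ common eigenspaces.
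Each of these is therefore an $R$-space.

The map $E_i$ anticommutes with $T_h$ if it is a factor of $T_h$, and
commutes with $T_h$ otherwise. So $E_4,E_6,E_7,E_8$ change the signs of the
eigenvalues indexed by
$$
\{1,4\},\qquad\{2,4\},\qquad\{3,4\},\qquad\{4\},
$$
respectively. These generate all sign changes, so the $16$ eigenspaces have
equal rank. Each eigenspace is preserved by $E_0$ and by all $E_i$ with
$i>8$. Restricting to one of them removes eight weights equal to $1$ and
divides the rank by $16$.

Apply this step $j$ times to the system \eqref{equ:system}, and then pass to
the eigenspaces of $E_0$.
\end{proof}

Taking for $R$ a $p$-adic ring gives a condition on arbitrary types.

\begin{theorem}
\label{thm:prime}
Suppose an OD, or an integer family, of order $n$ has type
$(s_1,\ldots,s_u)$ with $u=\rho(n)$. If an odd prime $p$ divides exactly one
of the weights, then it divides that weight to an even power.
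\end{theorem}
\begin{proof}
Let $n=2^ab$ with $b$ odd, and let $p$ divide only $s_u$.

\textbf{Case 1: $l\le1$.} Let $R$ be the ring of integers of the unramified
quadratic extension of $\Q_p$. Its valuation $v$ takes integer values, and
$v(p)=1$. Every integer prime to $p$ is the square of a unit of $R$. Dividing
$A_i$ by $\sqrt{s_i}$ for $i<u$, we obtain an $R$-family of type
$(1^{8j+l},s_u)$. Lemma \ref{lem:reduce} gives a composition of type
$(1^l,s_u)$ and rank $m=2^lb$. Fix bases of $M_\pm$, and let $B$ be the map
of weight $s_u$. Both forms have unit determinant, so $B^*B=s_u$ gives
\begin{equation}
\label{equ:valuation}
2v(\det B)=m\,v(s_u).
\end{equation}
If $l=0$, then $m$ is odd, and $v(s_u)$ is even.

If $l=1$, let $B_1$ be the map of weight $1$, whose determinant is a unit.
The inner product of $B_1x$ with $By$ is an alternating form in
$x,y\in M_+$. Its determinant is the square of a Pfaffian, and is also a
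unit multiple of $\det B$. So $v(\det B)$ is even. By \eqref{equ:valuation}
it equals $b\,v(s_u)$, and $v(s_u)$ is even again.

\textbf{Case 2: $l\ge2$.} This case belongs to the rational theory. Here
$4\mid u$. In the system \eqref{equ:system}, the rational matrix
$Z=E_0E_1\cdots E_u$ is symmetric and commutes with every $E_i$. Its square
is $\delta I$, where $\delta=s_1\cdots s_u$. If $\delta$ were not a square,
both real eigenspaces of $Z$ would have dimension $n$, since its trace is
rational. Then \eqref{equ:radon} would give $u\le\rho(n/2)<\rho(n)$. So
$\delta$ is a square, and the claim follows.
\end{proof}

Taking $R=\Z[1/2]$ instead, we can determine the two forms over $\Q$ almost
completely.

\begin{theorem}
\label{thm:descent}
Suppose there is an OD of order $16^jm$ and type $(1^{8j},s_1,\ldots,s_u)$,
where $u\ge1$. Then there is a composition over $\Q$ of type
$(s_1,\ldots,s_u)$ and rank $m$ with
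$$
M_\pm\cong\langle1,\ldots,1,d_\pm\rangle,\qquad d_\pm\in\{1,2\},
$$
where $d_\pm=1$ if $j=0$.

Furthermore, if $u\ge2$, then $m$ is even and $d_\pm\equiv(s_1s_2)^{m/2}$
modulo squares. In particular, if $u\ge2$ and $4\mid m$, there is a rational
family of type $(s_1,\ldots,s_u)$ and order $m$.
\end{theorem}
\begin{proof}
If $j=0$, use the OD itself. Otherwise apply Lemma \ref{lem:reduce} with
$R=\Z[1/2]$, and extend scalars to $\Q$. The forms on $M_\pm$ are positive
definite, and their determinants are powers of $2$. They are unimodular over
$\Z_p$ for every odd $p$. By (Q1), their Hasse invariants are $1$ at all odd
primes, and hence also at $2$. The forms $\langle1,\ldots,1,d\rangle$ have
the same Hasse invariants, which proves the first part.

Let $u\ge2$. The map $K=B_1^*B_2$ satisfies $K^*=-K$ and $K^2=-s_1s_2$. For
nonzero $x\in M_+$, the vectors $x$ and $Kx$ are orthogonal. They span a
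plane of determinant $s_1s_2$ modulo squares, and $K$ preserves this plane
and its orthogonal complement. By induction, $M_+$ is an orthogonal sum of
$m/2$ such planes. The adjoint composition gives the same result for $M_-$.
When $4\mid m$, we get $d_\pm=1$, so both spaces have orthonormal bases.
\end{proof}

The proofs above apply to all integer families. The second obstruction uses
the supports of an OD. It rests on the orbits of anticommuting signed
permutation matrices, which are described in terms of doubly even codes in
\cite{DFG11}. We need only their sizes.

For the rest of this section, let
$$
k=8j+5,\qquad d=16^{j+1},
$$
and consider an OD of order $n$ and type $(1^k,2,2)$. Write its system
\eqref{equ:system} as $E_0,\ldots,E_k,B,C$, acting on $\R^\Omega$ with
$|\Omega|=2n$. The $E_i$ are signed permutation matrices. The symmetric
matrices $B$ and $C$ have disjoint supports, and each has two entries $\pm1$
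in every column.

The permutations underlying the $E_i$ commute and square to the identity.
They generate an elementary abelian $2$-group $G$ acting on $\Omega$. Since
$\rho(2^{4j+2})=8j+4<k$, inequality \eqref{equ:radon} shows that
\begin{equation}
\label{equ:divisible}
\text{a subspace invariant under $E_0,\ldots,E_k$ has dimension divisible by $d$.}
\end{equation}
Thus every $G$-orbit has size $2^rd$ for some $r\ge0$. We call an orbit
\emph{small} if it has size $d$.

Let $D$ be $B$ or $C$. Two columns of $D$ are orthogonal, so their supports
cannot meet in exactly one point. Hence the supports of the columns
partition $\Omega$ into two-element sets, which we call \emph{$D$-pairs}.
Each $D$-pair $P$ is the support of exactly two columns. By symmetry, their
indices form a $D$-pair $P'$, and $D[P]=[P']$. This gives two involutions.
\begin{itemize}
\item Let $\pi_D$ exchange the two points of each $D$-pair. Since
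$DE_i=-E_iD$, the group $G$ permutes the $D$-pairs. So $\pi_D$ commutes with
$G$, and acts as an involution on the set of small orbits.
\item A small orbit $O$ fixed by $\pi_D$ is a union of $D$-pairs. Then
$D[O]=[O']$ for a union $O'$ of $D$-pairs. The set $O'$ is $G$-invariant and
has size $d$, so it is a small orbit fixed by $\pi_D$. Put $\tau_D(O)=O'$.
As $D^2=2I$, the map $\tau_D$ is an involution on the small orbits fixed by
$\pi_D$.
\end{itemize}
A small orbit $O$ satisfies $D[O]=[O]$ if and only if it is fixed by both
$\pi_D$ and $\tau_D$.

\begin{lemma}
\label{lem:parity}
If $2n/d$ is odd, then some small orbit $O$ satisfies $B[O]=C[O]=[O]$.
\end{lemma}
\begin{proof}
The number of small orbits is odd, because all other orbits have size
divisible by $2d$. An involution on a set of odd size has an odd number of
fixed points. Applying this to $\pi_B$ and then to $\tau_B$, we see that
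$$
\mathcal{F}=\{O\text{ a small orbit}: B[O]=[O]\}
$$
has odd size. It suffices to show that $\pi_C$ and $\tau_C$ preserve
$\mathcal{F}$, for then the same count applies to them on $\mathcal{F}$.

\textbf{For $\tau_C$:} if $O\in\mathcal{F}$ is fixed by $\pi_C$, then
$BC[O]=CB[O]=C[O]$. Hence $\tau_C(O)\in\mathcal{F}$.

\textbf{For $\pi_C$:} let $O\in\mathcal{F}$, and assume that $O_1=\pi_C(O)$
is different from $O$. Then $O$ contains no $C$-pair, so the vectors $Ce_x$,
$x\in O$, have pairwise disjoint supports. Let $Y$ be the union of these
supports. Then $C[O\cup O_1]=[Y]$.

Fix $x\in O$. Write $Ce_x=\pm e_y\pm e_z$ and $Be_x=\pm e_v\pm e_w$, where
$v,w$ are distinct points of $O$. From $BC=-CB$, we obtain
$$
\pm Be_y\pm Be_z=\pm Ce_v\pm Ce_w .
$$
The right side has four nonzero entries, all in $Y$. Each of $Be_y$ and
$Be_z$ has only two nonzero entries, so both are supported on these four
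positions. Every point of $Y$ occurs as $y$ or $z$ for some $x$. Hence
$B[Y]=[Y]$, and
$$
B[O\cup O_1]=BC[Y]=CB[Y]=[O\cup O_1].
$$
Since $B$ is symmetric and preserves $[O]$, it also preserves $[O_1]$. Thus
$O_1\in\mathcal{F}$.
\end{proof}

\begin{theorem}
\label{thm:twotwo}
For every $j\ge0$, the type $(1^{8j+5},2,2)$ is not realizable at level
$4j+3$.
\end{theorem}
\begin{proof}
Suppose it has an OD of order $n=2^{4j+3}b$ with $b$ odd. Then $2n/d=b$.
Take the orbit $O$ of Lemma \ref{lem:parity}, and restrict all matrices to
$[O]$. By \eqref{equ:divisible}, the matrices $E_0,\ldots,E_k$ act
irreducibly on this space. By Schur's lemma and Frobenius' theorem on real
division algebras, the real matrices commuting with all of them form a space
of dimension at most $4$. We shall find five independent ones.

Let $\overline G$ be the permutation group induced by $G$ on $O$. It is
abelian and transitive, so it acts regularly. For $D\in\{B,C\}$, write
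$D=\sum_{g\in\overline G}D_g$, where $D_g$ is supported on the positions
$(gx,x)$, $x\in O$. Each $D_g$ is symmetric, because $D$ is symmetric and
$g^2=1$. If $g_i$ is the permutation underlying $E_i$, then $E_iD_g+D_gE_i$
is supported on the positions $(g_igx,x)$. These sets of positions are
disjoint for different $g$. Therefore each $D_g$ anticommutes with every
$E_i$.

By irreducibility, each $D_g$ is zero or invertible, and an invertible $D_g$
is a signed permutation matrix. Hence $B$ and $C$ each have exactly two
nonzero parts $D_g$. These four parts have pairwise disjoint supports, since
$B$ and $C$ do. We have found four independent symmetric matrices which
anticommute with every $E_i$.

The product $\omega=E_0E_1\cdots E_k$ has $8j+6$ factors, so it also
anticommutes with every $E_i$. It is skew-symmetric, because
$\binom{8j+6}{2}$ is odd. Thus it is independent of the four symmetric
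matrices. Multiplying all five by $\omega$ gives five independent matrices
which commute with every $E_i$, a contradiction.
\end{proof}

\section{Conclusion}

We first determine all levels at which a type $(1^k,s)$ is realizable. By
Lemma \ref{lem:large}, this determines the orders of its ODs up to finitely
many exceptions.

\begin{theorem}
\label{thm:exact}
Let $k\ge0$, $s\ge1$, $a=4j+l$ and $t=\rho(2^a)-k$. The type $(1^k,s)$ is
realizable at level $a$ if and only if $t\ge1$ and one of the following
holds for some integers $z_1,\ldots,z_t$:
\begin{itemize}
\item[1)] $s=z_1^2+\cdots+z_t^2$;
\item[2)] $j\ge1$, $l\le1$ and $s=z_1^2+\cdots+z_{t-1}^2+2z_t^2$.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{For the ``if'' direction:} take the OD of order $2^a$ and type
$(1^{k+t})$ from Theorem \ref{thm:HR}, or of type $(1^{k+t-1},2)$ from Lemma
\ref{lem:two}. Among its last $t$ variables, delete those with $z_i=0$, and
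multiply the other weights by $z_i^2$ using Lemma \ref{lem:square}. Then
equate these variables.

\textbf{For the ``only if'' direction:} take an OD of order $2^ab$ with $b$
odd, and put $m=2^lb$. Theorem \ref{thm:HR} gives $t\ge1$. If $t\ge4$, then
1) holds for every $s$. So assume $t\le3$.

\textbf{Case 1: $l\ge2$.} Here $k-8j=2^l-t\ge1$ and $4\mid m$. By Theorems
\ref{thm:descent} and \ref{thm:Shapiro}, there is a rational family of type
$(1^{2^l-t},s)$ and order $2^l$. The first columns of its members are
orthogonal vectors in $\Q^{2^l}$, of squared lengths $1,\ldots,1,s$. By Witt
cancellation, $s$ is a sum of $t$ rational squares. By (Q4), condition 1)
holds.

\textbf{Case 2: $l\le1$ and $t=1$.} Apply Theorem \ref{thm:descent}. If
$l=0$, the composition has type $(s)$ and odd rank, and determinants give
$s\equiv d_+d_-$ modulo squares. If $l=1$, it has type $(1,s)$ and $m/2$ is
odd, so $s\equiv d_+$. Thus $s$ is a square or twice a square, and it is a
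square if $j=0$.

\textbf{Case 3: $l=1$ and $t=2$.} The composition of Theorem
\ref{thm:descent} has type $(s)$, so
$M_-\cong\langle s,\ldots,s,sd_+\rangle$. All Hasse invariants of $M_-$ are
$1$, and $m\equiv2\pmod4$. Therefore
$$
1=(s,s)_p^{m(m-1)/2}\,(s,d_+)_p^{m-1}=(s,-d_+)_p
$$
for every $p$. By (Q3) and (Q4), $s=z_1^2+d_+z_2^2$. Here $d_+\in\{1,2\}$,
and $d_+=1$ if $j=0$.

\textbf{Case 4: $l=0$ and $t=2$.} Now $k=8j-1$, so $j\ge1$. By Lemma
\ref{lem:border}, the type $(1^{8j},s)$ is realizable at level $4j+1$. Case 3
gives the required expression for $s$.

\textbf{Case 5: $l\le1$ and $t=3$.} Again $j\ge1$. If 1) fails, then (Q4)
shows that $2s=\alpha^2+\beta^2+\gamma^2$ in integers. We may assume
$\alpha\equiv\beta\pmod2$, and then $\gamma$ is even. So
$$
s=\Bigl(\frac{\alpha+\beta}{2}\Bigr)^2+\Bigl(\frac{\alpha-\beta}{2}\Bigr)^2
+2\Bigl(\frac{\gamma}{2}\Bigr)^2,
$$
and 2) holds.
\end{proof}

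For example, $(1^8,7)$ has a rational family of order $16$ by Theorem
\ref{thm:admissible}. But $7$ is represented by neither $\langle1,1\rangle$
nor $\langle1,2\rangle$, so every OD of this type has order divisible by $64$.
All sufficiently large multiples of $64$ occur.

We can now prove the main result. Its first assertion belongs to the earlier
asymptotic theory \cite{GW75}, \cite{Ead77}, and is included for comparison.

\begin{theorem}
\label{thm:main}
The asymptotic sufficiency conjecture holds for $a\le1$, and fails for every
$a\ge3$. More precisely, for $a=4j+l\ge3$, the type
$$
(1^{8j+l},3)\quad\text{if }l\le2,\qquad\qquad
(1^{8j+5},2,2)\quad\text{if }l=3,
$$
has a rational family of order $2^a$, but has no OD of order $2^ab$ for any
odd $b$.
\end{theorem}
\begin{proof}
Let $a\ge3$. The displayed types are admissible by Theorem
\ref{thm:admissible}. For $l=3$, apply Theorem \ref{thm:twotwo}. For
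$l=0,1,2$, apply Theorem \ref{thm:exact} with $t=1,1,2$, respectively. Its
conditions fail, because $3$ is not a sum of two squares.

Let $a\le1$. An admissible type $(s)$ has $s$ equal to a sum of $2^a$
squares, so it is realizable by Theorem \ref{thm:exact}. There remains an
admissible type $(s_1,s_2)$ at level $1$. The first columns of its rational
family give $\langle s_1,s_2\rangle\cong\langle1,1\rangle$. Hence
$s_i=cz_i^2$, where the squarefree integer $c$ is a sum of two squares.
Take a $\{0,\pm1\}$-matrix $W$ of order $2b$, $b$ odd, with $W^TW=cI$, and
let $A=W\oplus W\oplus W$. Pair the $6b$ row indices so that each pair meets
two different blocks, using $b$ pairs for any two blocks. Let $\Pi$ be a
skew-symmetric signed permutation matrix with these pairs as its cycles.
Then $A$ and $\Pi A$ form an OD of type $(c,c)$ and order $6b$, and Lemma
\ref{lem:square} finishes the proof.
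\end{proof}

By part 2) of Theorem \ref{thm:admissible}, the conjecture cannot be
repaired by asking for integer matrices.

\begin{corollary}
For every $a\equiv3\pmod4$, there is a type which has an integer family of
order $2^a$ but is not realizable at level $a$.
\end{corollary}

Finally, we show that counterexamples are not rare. The density of a set of
types with $u$ weights is the limit of its proportion in
$\{1,\ldots,N\}^u$ as $N\to\infty$.

\begin{theorem}
\label{thm:density}
Let $a=4j+1$ with $j\ge1$, and let $u=\rho(2^a)=8j+2$. Every type
$(s_1,\ldots,s_u)$ whose product $\delta=s_1\cdots s_u$ is even, squarefree
and greater than $2$ is admissible but not realizable at level $a$. These
types have positive density. The types with $u$ weights which are realizable
at level $a$ have density zero.
\end{theorem}
\begin{proof}
Such a type is admissible by Theorem \ref{thm:admissible}. Some odd prime
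divides $\delta$ exactly once, so it is not realizable by Theorem
\ref{thm:prime}.

For a prime $p$, the condition $p\nmid\delta$ has density $(1-1/p)^u$. The
condition that $p$ divides $\delta$ exactly once has density
$$
\theta_p=\frac up\Bigl(1-\frac1p\Bigr)^u .
$$
Conditions at finitely many primes are independent, by the Chinese remainder
theorem. For every $N$, the proportion of tuples with $p^2\mid\delta$ is at
most $u^2/p^2$, and these bounds are summable. Hence the tuples with $\delta$
even and squarefree have density
$$
\theta_2\prod_{p>2}\Bigl(1-\frac1p\Bigr)^u\Bigl(1+\frac up\Bigr).
$$
This is positive, since the factors are positive and equal to $1+O(p^{-2})$.
Only finitely many of these tuples have $\delta=2$.

For a realizable type, no odd prime divides $\delta$ exactly once. So the
realizable types have upper density at most $\prod_{2<p\le x}(1-\theta_p)$
for every $x$. This tends to zero, because $\sum_p\theta_p$ diverges.
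\end{proof}

The only level not covered by Theorem \ref{thm:main} is $a=2$, that is,
orders congruent to $4$ modulo $8$. Such designs have at most four variables,
and neither of our obstructions excludes an admissible type there.

\end{document}
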